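\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\join}{\textsc{Join}}
\newcommand{\splitf}{\textsc{Split}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1 }}

\begin{document}
\title{Shallow Lempel--Ziv Parses Using Join}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LZ77 stores a text of length $n$ as $z$ phrases, most of which refer to
earlier text. Reading one letter means following a chain of references, and
the chain can be very long. In 2003, Rytter and Charikar et al.\ used joins of
balanced trees to make all chains logarithmic, at the cost of increasing the
size to $O(z\log(n/z))$. This has remained the best space bound in terms of
$z$ and $n$ for access in polylogarithmic time. Recent work on height-bounded
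parses left open whether short chains require any asymptotic increase in size.

We determine the increase. Let $L=\lceil\log_2(n/z)\rceil$. For every $h>2L$,
each text has a parse with chains of length at most $h$ and
$O(z+zL/\log(h/L))$ phrases, computable from LZ77 in linear time. This is
optimal in the worst case whenever $z\ge n^{\Omega(1)}$, even if references
may point forward. The construction carries out splits and joins one layer of
a wide tree at a time, and stores almost none of the child pointers.

As a result, LZ77-compressed text supports random access in
$O(\log^{1+\epsilon}n)$ time and $O(z+z\log(n/z)/\log\log n)$ words. The lower
bound also gives binary strings whose smallest grammar is $\Omega(\log n)$
times larger than their LZ77 parse, which matches the known upper bound.
\end{abstract}

\section{Introduction}

Repetitive collections, such as genomes of one species or the versions of a
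document, are often too large to store without compression. The standard
method is LZ77~\cite{ZL77}, which cuts the text into $z$ phrases, each a
single letter or a copy of an earlier substring. Its weakness is access. To
read a letter we move to the source of its phrase, which may lie in another
copy, and so on. The length of the longest such chain is the \emph{height} of
the parse. Whether $O(z)$ words can support access in polylogarithmic time is
a long-standing question in compressed data structures~\cite{Nav21,KS22}.

Rytter~\cite{Ryt03} and Charikar et al.~\cite{CLL05} gave the classical
answer. They keep the text in a balanced tree with shared subtrees, and append
each phrase by splitting out its source and joining it to the end. The result
is a grammar of size $O(z\log(n/z))$ and logarithmic depth. Several later
structures are smaller on particular texts. As far as we know, however, none
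has a better guarantee in terms of $z$ and $n$.

Lipt\'ak, Masillo and Navarro~\cite{LMN24} and Bannai et al.~\cite{BFH24}
proposed a more direct approach, which is to choose the parse so that its
height is bounded. Their experiments show that small heights often cost few
extra phrases. Bannai et al.\ also proved that the best parse of height
$c\log n$, for a suitable constant $c$, is asymptotically no larger than the
smallest run-length grammar and is sometimes smaller. This leaves open how
many phrases are needed for height $h$. For logarithmic or polylogarithmic
$h$, the known worst-case bounds were $\Omega(z)$ and $O(z\log(n/z))$. If the
lower one were the truth, the access question would be solved.

This paper settles the height question for all $z\ge n^{\Omega(1)}$. With
$L=\lceil\log_2(n/z)\rceil$ and $h>2L$, the worst-case number of phrases is
\[
\Theta\left(z+\frac{zL}{\log(h/L)}\right).
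\]
Thus the classical bound is optimal at logarithmic height. At height
$\log^{1+\epsilon}n$ it can be improved by a factor of $\log\log n$, and no
polylogarithmic height gives more. The upper bound holds for every $z$. It
yields, to our knowledge, the first structure with polylogarithmic access time
in $o(z\log(n/z))$ words when $n/z\to\infty$. The lower bound also closes the
gap between $\Omega(\log n/\log\log n)$~\cite{CLL05,HLR16} and $O(\log n)$ for
the largest ratio between the smallest grammar and LZ77.

Our accounting resembles the analysis of \join{}-based set operations by
Blelloch, Ferizovic and Sun~\cite{BFS16}. They sort the nodes of a balanced
tree into layers by rank. In combining sets of sizes $m\le n$, each layer has
at most $m$ nodes where work is done, and the layers shrink geometrically. So
only about $\log(n/m)$ layers incur the full cost. A similar count holds for the
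$O(z)$ splits and joins that produce a text, in a tree of degree about $B$.
There are then only $\log_B(n/z)$ costly layers, each with $O(z)$ new nodes.
Writing down their children would take $\Theta(Bz)$ words per layer and cancel
the gain. However, the children of the new nodes mostly come in $O(z)$
contiguous slices of older nodes. We store one reference per slice, and
shortcut a $1/B$ fraction of the children so that no chain stays in a layer
for more than $B$ steps.

Our lower bound concerns parses, and hence grammars. It does not rule out an
$O(z)$-word data structure that works in some other way.

\paragraph{Related Work}
The grouping in Section~\ref{sec:join} is a $B$-ary version of Je\.z's
pairing construction~\cite{Jez16}, which builds a grammar from LZ77 level by
level. The step that takes us below the size of a grammar is in
Section~\ref{sec:parse}. Marking one residue class of depths in a forest is a
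standard device. Kempa and Saha~\cite{KS22} shorten reference chains by
sampling in LZ-End~\cite{KN13}, a restricted parse. They obtain
polylogarithmic access in space linear in that parse, whose size they bound by
$O(z\log^2(n/z))$.

A grammar of size $g$ supports access in $O(\log n)$ time and $O(g)$
words~\cite{BLR15,GJL21,Gan21}. Duyster and Kociumaka~\cite{DK26} study the
optimal trade-offs for grammars. Block trees~\cite{BCG21} use
$O(z\log(n/z))$ words, which was refined to $O(\delta\log(n/\delta))$ for the
substring complexity $\delta=O(z)$~\cite{KNP23}. Raising their arity makes
them faster and larger, whereas our trade-off goes in the other direction.
Cicalese and Ugazio~\cite{CU24} show that finding the smallest parse of a
given height is hard. Our hard texts use the bit-reversal permutation, which
is familiar from lower bounds for search trees~\cite{Wil89} and partial
sums~\cite{PD06}.

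\section{Preliminaries}\label{sec:prelim}

A \textbf{parse} of a text $T$ partitions its positions into intervals called
\emph{phrases}. Its \emph{size} is the number of phrases. A phrase is either a
\emph{literal}, which has one position and stores its letter, or a
\emph{copy}, which stores an offset $d\ge1$ such that $T[p]=T[p-d]$ for each
of its positions $p$. In a copy we say that $p$ \emph{refers} to $p-d$. A copy
may overlap its source. The smallest size of a parse is $z(T)$, and the greedy
LZ77 parse attains it.

The \textbf{height} of a position is the number of references followed from it
until a literal is reached. The height of a parse is the largest height of a
position.\footnote{Some authors count consecutive references inside one
self-overlapping copy as a single step. This only helps our upper bound. In
the texts of Section~\ref{sec:proof} all rows differ, so a copy is shorter
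than $2m$, and its offset is at least $m$. The convention therefore changes
the heights used in our lower bound by a factor of at most two.} A
\emph{bidirectional} parse~\cite{SS82} also allows negative offsets, provided
that every chain of references ends at a literal.

A \textbf{layer} is a partition of $T$ into intervals $u_1,\dots,u_N$, called
\emph{nodes}, together with a family of disjoint \emph{runs}. A run is an
index interval $(a,b]$ with a \emph{shift} $\delta$, where $1\le\delta\le a$,
such that $u_i$ and $u_{i-\delta}$ spell the same string for all $a<i\le b$.
Such a node $u_i$ is \emph{shared}, and $u_{i-\delta}$ is its \emph{source}.
All other nodes are \emph{fresh}. Taking sources repeatedly leads from any
node to a fresh node, its \emph{origin}. A fresh node is its own origin. Every
parse is a layer whose nodes are the single positions, whose runs are the
copies, and whose fresh nodes are the literals.

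Running times are for a word RAM in which a word holds a position or a letter.
Table~\ref{tab:notation} lists the notation.

\begin{table}[ht]
\centering
\begin{tabular}{c|l}
\hline
\textbf{Notation} & \textbf{Description}\\
\hline
$n$ & Upper bound on the length of the text\\
$z$ & Upper bound on the size of the given parse, with $z<n$\\
$h$ & Height allowed for the new parse\\
$B$ & Degree parameter, an integer with $B\ge2$\\
$L$ & $\lceil\log_2(n/z)\rceil$\\
$J$ & $\lceil\log_B(n/z)\rceil$, the index of the top layer\\
\hline
\end{tabular}
\caption{Notation used for the upper bound and the main theorem.}
\label{tab:notation}
\end{table}

\section{Joining a Layer}\label{sec:join}

Suppose that a phrase is appended to a balanced tree by two calls to
\splitf{} and one to \join{}. The subtrees inside its source are reused, and
new nodes are needed only near its two ends. We build a tree with this
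property directly, handling all phrases together in each layer.

Given a layer $u_1,\dots,u_N$, we choose \emph{cuts} in $\{0,\dots,N\}$,
including $0$ and $N$. Consecutive cuts $x<y$ define a \emph{parent} whose
children are $u_{x+1},\dots,u_y$. Inside a run we try to repeat the cuts of
the source.

A small shift would make this circular, so we first enlarge it. For a run
$(a,b]$ with shift $\delta$, let $D$ be the least multiple of $\delta$ that is
at least $2B$. Since $D-\delta<2B$,
\begin{equation}\label{eq:shift}
u_i\text{ and }u_{i-D}\text{ spell the same string for all }a+2B<i\le b.
\end{equation}
A number $x\in[a+2B,b]$ is \emph{inherited} if $x-D$ is a cut. Note that
$x-D>a-\delta\ge0$, and that the ranges $[a+2B,b]$ of different runs are
disjoint. Figure~\ref{fig:join} gives the algorithm. It is well defined
because $x\le f+2B$ implies $x-D\le f$, and the cuts up to $f$ are already
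final.

\begin{figure}[ht]
\hrule
\begin{verbatim}
joinLayer(u[1..N], runs) =
  f = 0; make 0 a cut
  while f < N
    if some number in [f+B, f+2B] is inherited
      then f = the smallest such number
      else f = min(f+B, N)
    make f a cut
\end{verbatim}
\hrule
\caption{Grouping the nodes of one layer into parents.}\label{fig:join}
\end{figure}

\begin{lemma}\label{lem:join}
Given a layer with at most $z$ runs, the parents can be made into a layer with
at most $z$ runs such that the following hold.
\begin{enumerate}
\item[(a)] Every parent has at most $2B$ children, and every parent but the
last has at least $B$.
\item[(b)] All children of a shared parent are shared. A shared parent and its
source have equally many children, and corresponding children spell the same
string.
\item[(c)] The shared nodes with a fresh parent form at most $2z$ intervals,
called \emph{slices}. Each slice lies in one run and has at most $7B$ nodes,
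and all slices together have at most $9Bz$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the algorithm. A run with fewer than $7B$ nodes
becomes a single slice. Consider a run $(a,b]$ with $b-a\ge7B$.

We first find an inherited cut near its start. Let $f$ be the first cut with
$f\ge a+2B$. By (a), $f<a+4B$, so $[f+B,f+3B]\subseteq[a+2B,b]$. Subtracting
$D$ from this interval gives $2B+1$ consecutive numbers in $[0,N]$, and one of
them is a cut. Hence $[f+B,f+3B]$ contains an inherited number. If there is
one in $[f+B,f+2B]$, the cut after $f$ is inherited. Otherwise the cut after
$f$ is $f+B$, and the next one is inherited. In both cases the run has an
inherited cut $s\le a+7B$.

Now let $x\le b-2B$ be an inherited cut of this run, and let $y$ be the cut
after $x-D$. We have $y\le x-D+2B\le x<N$, so the parent $(x-D,y]$ is not the
last one and has between $B$ and $2B$ children. Thus $y+D$ lies in
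$[x+B,x+2B]$ and is inherited, and no number strictly between $x$ and $y+D$ is
inherited. The cut after $x$ is therefore $y+D$. By~\eqref{eq:shift}, the
parents $(x,y+D]$ and $(x-D,y]$ agree child by child.

Starting at $s$, we repeat this step until we reach an inherited cut $e$ with
$b-2B<e\le b$, where possibly $e=s$. The parents between $s$ and $e$ match
consecutive earlier parents. If there are any, we declare them a run of the
new layer. We declare no other runs, so (b) holds. The nodes of $(a,b]$ with a
fresh parent are those in $(a,s]$ and $(e,b]$. These slices have at most $7B$
and $2B$ nodes respectively, which proves (c).
\end{proof}

\section{Parses and Random Access Using Layers}\label{sec:parse}

We now turn the layers into phrases. The only facts we need about the grouping
are the three in Lemma~\ref{lem:join}.

\para{Slices.}
A grammar would store one symbol for each node in a slice, up to $9Bz$ symbols
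per layer. The next lemma replaces them by $O(z)$ copies.

\begin{lemma}\label{lem:links}
In the setting of Lemma~\ref{lem:join}, the text covered by the slices can be
partitioned into at most $36z$ copies with the following property. From any
position in a slice, at most $B$ references of these copies lead to a position
in a fresh node of the same layer.
\end{lemma}

\begin{proof}
Let $u$ be a node in a slice, and suppose that its source is the $c$-th child
of the parent $v$. We \emph{link} $u$ to the $c$-th child of the origin of
$v$. By (b), this node exists and spells the same string as $u$. It is the
source of $u$ or lies to the left of the source, so it is strictly to the left
of $u$. Its parent is fresh, so it is either fresh or in a slice. The links
therefore form a forest whose roots are fresh nodes.

The sources of the nodes in one slice are at most $7B$ consecutive nodes. By
(a) they have at most $9$ different parents. Cut the slice wherever this
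parent changes. Within each piece, consecutive nodes are linked to consecutive
nodes, so the piece is a valid copy. Each of its positions refers to the
corresponding position of the linked node. There are at most $18z$ pieces.

Next, classify the nodes in slices by their depth in the forest modulo $B$. By
(c), some class has at most $9z$ nodes. Make each node of this class a
separate copy that refers directly to the root of its tree. Each such node
adds at most two phrases, so there are at most $36z$ in total. From any node
in a slice, at most $B-1$ links lead to a root or to a node of the chosen
class. In the second case one more reference reaches a root.
\end{proof}

\para{The whole parse.}
Let layer $0$ be the given parse, and apply Lemma~\ref{lem:join} repeatedly to
get layers $1,\dots,J$. The new parse consists of the original literals, the
copies of Lemma~\ref{lem:links} for layers $0,\dots,J-1$, and one copy for
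each shared node of layer $J$, which refers to the origin of that node.

\begin{theorem}\label{thm:upper}
Let $T$ have length at most $n$ and a parse of size at most $z<n$. For every
integer $B\ge2$, $T$ has a parse of size at most $40zJ$ and height at most
$BJ+1$, where $J=\lceil\log_B(n/z)\rceil$. For $B\le n$ it can be computed
from the given parse in $O(n)$ time.
\end{theorem}

\begin{proof}
The \emph{level} of a position is the largest $j$ for which its node in layer
$j$ is shared, or $-1$ if there is none. By (b), the position lies in shared
nodes in all layers up to its level, and in fresh nodes in all higher layers.
So the positions of level $-1$ are the literals. For $0\le j<J$, the positions
of level $j$ are exactly those in the slices of layer $j$. The positions of
level $J$ are those in the shared nodes of layer $J$. Hence the listed phrases
partition $T$.

Let $N_j$ be the number of nodes in layer $j$. By (a), $N_{j+1}\le N_j/B+1$,
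so $N_J\le n/B^J+2\le z+2$. The size is at most $z+36zJ+(z+2)\le40zJ$.

A position in a fresh node of layer $j$ has level less than $j$. Thus one
reference lowers the level from $J$, and by Lemma~\ref{lem:links} at most $B$
references lower it from any $j$ with $0\le j<J$. The height is at most
$BJ+1$.

In layer $j$, the cuts, origins, links, depths and roots are all computed by
left-to-right scans in $O(N_j+B)$ time. The sum over the layers is
$O(n+BJ)=O(n)$.
\end{proof}

\para{Random access.}
Store the starting positions of the phrases in a predecessor structure with
linear space and $O(\log\log n)$ query time~\cite{Wil83}. Following a
reference takes one query. Theorem~\ref{thm:upper} then gives $O(zJ)$ words
and $O(BJ\log\log n)$ time per access. Choosing $B=\lceil\log^\epsilon n\rceil$
or $B=\lceil(n/z)^\epsilon\rceil$ gives the following.

\begin{corollary}\label{cor:access}
Fix $\epsilon>0$. A text of length $n$ with $z$ LZ77 phrases can be stored in
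$O(z+z\log(n/z)/\log\log n)$ words with $O(\log^{1+\epsilon}n)$ worst-case
access time. It can also be stored in $O(z)$ words with
$O((n/z)^\epsilon\log\log n)$ worst-case access time.
\end{corollary}

\para{Optimality.}
Let $H(n,z,h)$ be the least number such that every text $T$ with $|T|\le n$
and $z(T)\le z$ has a parse of at most that size and of height at most $h$.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $\epsilon>0$ and let $n$ be sufficiently large. For all integers $z$ and
$h$ with $n^\epsilon\le z\le n/2$ and $h>2L$, where
$L=\lceil\log_2(n/z)\rceil$,
\[
H(n,z,h)=\Theta\left(z+\frac{zL}{\log(h/L)}\right).
\]
The lower bound also holds for bidirectional parses. If $z\le n^{1-\epsilon}$,
it holds already for binary texts.
\end{theorem}

The constants in the lower bound depend on $\epsilon$. We give the proof in
the next section.

\section{The Proof of the Main Theorem}\label{sec:proof}

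For the upper bound, take $B=\lfloor(h-1)/L\rfloor\ge2$ in
Theorem~\ref{thm:upper}. Since $J\le L$, the height is at most $BL+1\le h$.
Since $\log B=\Theta(\log(h/L))$, the size is as claimed.

The lower bound uses a text that lists successive versions of an array. The
proof has two steps. We first show that a copy reaching many versions back
must be narrow. We then show that a chain has to make progress at every scale
of distance, while a single phrase can supply it with useful progress at only
$O(\log(h/L))$ scales.

Let $m=2^k\ge2$, and let $\rev(p)$ be the number obtained by reversing the $k$
bits of $p$. Define an $m\times m$ array, with rows and columns numbered from
$0$, whose letter in row $t$ and column $p$ is
\[
(p,0)\quad\text{if }t<\rev(p),\qquad\qquad(p,1)\quad\text{if }t\ge\rev(p).
\]
The text $T_{s,m}$ consists of $s$ such arrays over disjoint alphabets, each
written row by row. Its length is $sm^2$, and it has at least $sm$ distinct
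letters. Consecutive rows of an array differ in one cell. So the first row of
an array needs $m$ phrases and each other row at most three, which gives
$z(T_{s,m})\le4sm$. The following property is proved in the appendix.

\begin{lemma}\label{lem:area}
If two rows of an array at distance $d\ge1$ agree in $w$ consecutive columns,
then $wd<4m$.
\end{lemma}

\begin{theorem}\label{thm:lower}
Let $\lambda=2(h+1)/\ln m$. Every bidirectional parse of $T_{s,m}$ of height
at most $h$ has size at least
\[
\max\left\{sm,\ \frac{sm\ln m}{32\,(1+\ln(1+\lambda))}\right\}.
\]
\end{theorem}

\begin{proof}
Let the parse have size $P$. Each distinct letter needs a literal, so
$P\ge sm$. Cut the phrases at the ends of rows. This gives at most
$P+sm\le2P$ \emph{fragments}.

A reference preserves the letter, so it stays in the same array and column.
All cells of a fragment of a copy therefore refer to one other row. Call the
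distance to that row the \emph{reach} $d$ of the fragment, and call its number
of cells the \emph{width} $w$. We give a literal width $1$ and reach $m$. By
Lemma~\ref{lem:area}, every fragment satisfies $wd<4m$.

Consider the chain $c_0,c_1,\dots,c_\ell$ from a cell $c_0$ to a literal. Let
$x_i$ be one plus the distance between the rows of $c_i$ and $c_0$, and let
$d_i$ be the reach of the fragment containing $c_i$. We define the \emph{gain}
of the visit to $c_i$ as $\ln(1+d_i/x_i)$. For $i<\ell$ we have
$x_{i+1}\le x_i+d_i$, so the gain is at least $\ln(x_{i+1}/x_i)$. The gain of
the last visit is at least $\ln(m/x_\ell)$. Since $x_0=1$, the gains along the
chain sum to at least $\ln m$.

Call a visit \emph{minor} if $x_i>\lambda d_i$, and \emph{major} otherwise. A
minor visit gains less than $1/\lambda$. A chain has at most $h+1$ visits, so
its minor visits gain at most $(h+1)/\lambda=\frac12\ln m$ in total. Summing
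over all $sm^2$ starting cells, the major visits gain at least
\begin{equation}\label{eq:need}
\tfrac12\,sm^2\ln m.
\end{equation}

Now fix a fragment of width $w$ and reach $d$. A chain visits each cell at
most once. For each cell of the fragment and each value $x$, at most two
chains visit that cell with $x_i=x$, since the starting cell must be in the
same column at distance $x-1$. The major visits to the fragment therefore gain
at most
\begin{align*}
2w\sum_{x=1}^{\lfloor\lambda d\rfloor}\ln\left(1+\frac dx\right)
&\le2w\int_0^{\lambda d}\ln\left(1+\frac dx\right)\,\mathrm{d}x\\
&=2wd\left(\ln(1+\lambda)+\lambda\ln\left(1+\frac1\lambda\right)\right)\\
&\le8m\,(1+\ln(1+\lambda)).
\end{align*}
There are at most $2P$ fragments. Comparing with~\eqref{eq:need} gives
$16Pm(1+\ln(1+\lambda))\ge\frac12sm^2\ln m$, as required.
\end{proof}

To pass to two letters we use one more lemma, also proved in the appendix.

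\begin{lemma}\label{lem:binary}
For every text $T$ with $\sigma\ge2$ distinct letters there is a binary text
$T'$ with $|T'|=O(|T|\log\sigma)$ and $z(T')=O(z(T))$ such that the following
holds. If $T'$ has a bidirectional parse of size $P$ and height at most $h$,
then $T$ has one of size at most $2P$ and height at most $h$.
\end{lemma}

We can now finish the proof of Theorem~\ref{thm:main}. Let $m$ be the largest
power of two that is at most $\min\{z/4,\,n/z\}$, and let
$s=\lfloor z/(4m)\rfloor$. Then $m\ge2$, $s\ge1$ and $z/8\le sm\le z/4$. So
$T_{s,m}$ has length at most $n$ and a parse of size at most $z$. Since
$z\ge n^\epsilon$, we have $\ln m=\Theta(L)$, and hence $\lambda=O(h/L)$.
Theorem~\ref{thm:lower} gives the bound $\Omega(z+zL/\log(h/L))$.

For binary texts, make the same choice with $z/C$ in place of $z$ and
$n/(C\log n)$ in place of $n$, for a large enough constant $C$, and apply
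Lemma~\ref{lem:binary}. When $z\le n^{1-\epsilon}$ we still have
$\ln m=\Theta(L)$, so the bound changes only by a constant factor.\qed

\medskip
The same texts separate LZ77 from grammars. Here a grammar is a context-free
grammar that generates only $T$, and its size is the total length of its
right-hand sides.

\begin{corollary}\label{cor:grammar}
There are arbitrarily long binary texts $T$ for which every grammar has size
$\Omega(z(T)\log|T|)$.
\end{corollary}

\begin{proof}
Ganardi, Je\.z and Lohrey~\cite{GJL21} show that a grammar of size $g$ for a
text of length at most $n$ can be turned into one of size $O(g)$ whose
derivation tree has depth $O(\log n)$. In that tree, prune every occurrence of
a nonterminal except the leftmost one. The $O(g)$ remaining leaves form a
parse, in which a pruned occurrence is a copy of the leftmost occurrence. A
reference leads from an occurrence of $X$ to a literal or to a pruned
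nonterminal whose derivation tree is shallower than that of $X$. So the parse
has height $O(\log n)$. Theorem~\ref{thm:main}, with $z=\lfloor\sqrt n\rfloor$
and $h=\Theta(\log n)$, gives a binary text for which $g=\Omega(z\log n)$.
\end{proof}

On these texts, the first structure of Corollary~\ref{cor:access} is smaller
than every grammar by a factor of $\Omega(\log\log n)$.

\section{Conclusions}

We determined the worst-case cost of bounding the height of an LZ77 parse, for
heights above $2\lceil\log_2(n/z)\rceil$ and all $z\ge n^{\Omega(1)}$. Splits
and joins disturb each layer of a balanced tree in only $O(z)$ places. Widening
the tree reduces the number of layers, and the new nodes can be described by
slices of old ones in exchange for $B$ references per layer. The lower bound
shows that no parse makes this exchange at an asymptotically better rate.

Two questions remain. For $z=n^{o(1)}$, our lower bound has $\log z$ where the
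upper bound has $\log(n/z)$, and we do not know which is right. The question
of polylogarithmic access in $O(z)$ words also remains open. By
Theorem~\ref{thm:main}, it cannot be answered by choosing a parse of
polylogarithmic height.

\appendix
\section{Proofs for Some Lemmas}

\subsection{Proof for Lemma~\ref{lem:area}}
\begin{proof}
Let the rows be $t$ and $t+d$. Take the largest $a\ge0$ with $2^{a+1}-1\le w$.
Then $2^a>w/4$, and the $w$ columns include a block of $2^a$ columns that
starts at a multiple of $2^a$. The columns of this block share their $k-a$
leading bits and take all values in the remaining bits. Their values $\rev(p)$
therefore form a whole residue class modulo $m/2^a$ in $\{0,\dots,m-1\}$.
Since the two rows agree on the block, none of these values lies among the $d$
consecutive numbers $t+1,\dots,t+d$. Hence $d<m/2^a$, and so $wd<4m$.
\end{proof}

\subsection{Proof for Lemma~\ref{lem:binary}}
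\begin{proof}
Let $c=\lceil\log_2\sigma\rceil$ and number the letters with $c$ bits. We
obtain $T'$ by replacing the letter with bits $x_1\cdots x_c$ by the codeword
$110\,x_1\,0\,x_2\,0\cdots x_c\,0$, of length $2c+3$. The string $11$ occurs
in $T'$ only at the starts of codewords.

Take a smallest parse of $T$. Each of its copies becomes a copy in $T'$. Split
the codeword of each literal after the bit $x_{\lceil c/2\rceil}$. There are
$O(\sqrt\sigma)$ distinct halves, each of length $O(c)$. We spell the first
use of each half with literals and encode every later use as one copy. This
gives $z(T')\le2z(T)+O(c\sqrt\sigma)=O(z(T))$, because $\sigma\le z(T)$.

Conversely, take a bidirectional parse of $T'$ of size $P$. A codeword that
lies entirely inside a copy has a source that begins with $11$, so its source
is also a codeword. The codewords inside one copy of $T'$ therefore form a
copy in $T$. Every other codeword has a phrase boundary in its interior. There
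are fewer than $P$ such codewords, and we make their letters literals. The
resulting parse of $T$ has size at most $2P$. The references from a letter
follow those from the first bit of its codeword, possibly stopping earlier. So
every chain ends, and the height does not increase.
\end{proof}

\end{document}
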